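\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Ft}{\tilde{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Vologodsky integration and the projection formula]{Vologodsky integration on semi-stable curves and the projection formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Besser and Zerbes that, on a curve with semi-stable reduction over a $p$-adic field, the Vologodsky integral of a meromorphic one-form is assembled from Coleman integrals whose differences form a harmonic cochain. By the projection formula, the assembled function is compatible with pullback. This reduces the comparison to the projective line, where it follows from partial fractions. The formula on the connecting annuli is obtained at the same time, and we illustrate it on a Tate curve.
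\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A meromorphic one-form on a curve over a $p$-adic field can be integrated in two ways. The theory of Coleman~\cite{Col82,CdS88} is analytic, and gives a primitive on each wide open piece of the curve that has good reduction. The theory of Vologodsky~\cite{Vol03}, which for single integrals goes back to Zarhin~\cite{Zar96} and Colmez~\cite{Colm98}, is algebraic, and gives one primitive on the entire curve. When the dual graph of the reduction has loops, the Coleman primitives usually cannot be made to agree on overlaps. Besser and Zerbes~\cite{BZ} proved that one nevertheless recovers the Vologodsky integral from them, by asking that their differences be harmonic.

Their proof computes a global double index in both theories. It rests on a reciprocity law for Vologodsky integrals~\cite{Bes05}, a second one for Coleman integrals on wide open spaces~\cite{Bes00}, a formula for the global index on a semi-stable curve~\cite{Bes17}, and a Newton polygon computation. For holomorphic forms, Katz, Rabinoff and Zureick-Brown~\cite{KRZ16} compare the two integrals through the uniformization of the Jacobian. Katz and Litt~\cite{KL} treat iterated integrals, using Frobenius and monodromy on the log rigid fundamental group. The purpose of this note is to show that the theorem of~\cite{BZ} follows from the formal rules of integration and standard facts about curves, without any of these tools.

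We keep the setting of~\cite{BZ}. Let $K$ be a finite extension of $\Qp$ with uniformizer $\pi$, let $\nu$ be the valuation on $\Kbar$ with $\nu(\pi)=1$, and fix a branch $\log$ of the logarithm on $K$. Let $X/K$ be a smooth, proper, geometrically connected curve with a regular semi-stable model $\XX/\OO_K$. The components $T_v$ of the special fiber $T$ are assumed smooth. After an unramified extension they are geometrically irreducible and the nodes are rational. The dual graph has a vertex $v$ for each component and a pair of opposite edges $\pm e$ for each node. We write $e^+$ for the tail of $e$ and $e^-$ for its head.

The wide open spaces $U_v=\red^{-1}(T_v)$ cover $X$. Each is the disjoint union of the set $U_v^0$ of its points with smooth reduction and of one annulus for every edge $e$ with $e^+=v$. This annulus, also called $e$, consists of the points reducing to the node. Choose local equations $x_e$ for $T_{e^-}$ at the nodes so that $x_ex_{-e}=\pi$. Then $x_e$ identifies $e$ with the annulus $0<\nu(x_e)<1$.

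Let $\omega$ be a meromorphic form on $X$ and let $F$ be a Vologodsky integral of $\omega$. If $F_v$ is a Coleman integral of $\omega$ on $U_v$ for each $v$, then
\begin{equation}\label{eq:c}
  c(e)=F_{e^-}|_e-F_{e^+}|_e
\end{equation}
is a constant, and $c(-e)=-c(e)$. The cochain $c$ is called \emph{harmonic} if $\sum_{e^+=v}c(e)=0$ for all $v$. Changing the constants of integration changes $c$ by an arbitrary coboundary, and each cohomology class of a finite graph has exactly one harmonic representative. Hence the $F_v$ can be chosen, uniquely up to a common constant, so that $c$ is harmonic. With this choice put
\begin{equation}\label{eq:Ft}
  \Ft=F_v\ \text{ on } U_v^0\;,\qquad \Ft=F_{e^+}+c(e)\,\nu(x_e)\ \text{ on } e\;.
\end{equation}
The second expression is the same for $e$ and $-e$, because $\nu(x_e)+\nu(x_{-e})=1$.

\begin{theorem}[Besser--Zerbes]\label{thm:main}
  The difference $F-\Ft$ takes a single value on the points of $X(\Kbar)$ that are not poles of $\omega$.
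\end{theorem}

Points of $X(K)$ have smooth reduction, so on these points the statement is \cite[Theorem~1.1]{BZ}. On the annuli it is \cite[Corollary~1.2]{BZ}:

\begin{corollary}\label{cor:annuli}
  For a suitable choice of the common constant, $F=F_{e^+}+c(e)\,\nu(x_e)$ on every annulus $e$.
\end{corollary}

For holomorphic forms, a term linear in the valuation was also found by Stoll~\cite{Sto19} and in~\cite{KRZ16}.

The idea of the proof is to read the term $c(e)\,\nu(x_e)$ as the valuation of a local equation for a vertical divisor. Harmonicity at $v$ then says that this divisor has degree zero on $T_v$, a condition that survives pullback. So $\Ft$ obeys the same formal rules as $F$, and these rules leave no room for two different integrals. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:tate} works out the example of a Tate curve.

Several ingredients are borrowed. The plan of showing that $F-\Ft$ is locally constant and vanishes on principal divisors is that of~\cite{BZ}, and appears for good reduction in \cite[Section~3]{Bes05}. Taking a trace to $\PP^1$ is Abel's classical argument. Besser applies it in the same section, by means of a Galois cover, to the double index of Vologodsky integrals. The stability of harmonic functions under pullback is familiar from potential theory on Berkovich curves~\cite{Thu05}, and harmonic functions enter the comparison in~\cite{KRZ16}. What we add is the functoriality of $\Ft$, which lets a single trace argument handle both integrals. It requires one classical result that is not invoked in~\cite{BZ}, the semi-stable reduction theorem for an auxiliary curve. No result of~\cite{BZ}, no reciprocity law and no earlier comparison of the two integrals is used.

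\section{Proof of the main theorem}
\label{sec:proof}

We first list what we need about integrals. They are $\Cp$-valued functions on $\Kbar$-points, and identities between them are understood outside a finite set. A meromorphic form defined over $\Kbar$ has a Vologodsky integral on $X$ and a Coleman integral on each $U_v$. Each is unique up to a constant, and both theories satisfy the following rules.
\begin{enumerate}
\item[(I1)] Integration is linear. Away from the poles of $\omega$, an integral of $\omega$ is locally analytic with differential $\omega$.
\item[(I2)] For a non-zero rational function $r$, the functions $r$ and $\log r$ are integrals of $dr$ and $dr/r$.
\item[(I3)] If $\rho\colon Y\to X$ is a finite morphism of curves, then $F\circ\rho$ is a Vologodsky integral of $\rho^*\omega$. If $\rho$ maps a wide open $U_w$, coming from a model of $Y$, into $U_v$, then $F_v\circ\rho$ is a Coleman integral of $\rho^*\omega$ on $U_w$.
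\end{enumerate}
For the Vologodsky integral see \cite[Th\'eor\`eme~1]{Colm98} and \cite[Theorem~B]{Vol03}. For the Coleman integral the rules go back to~\cite{Col82,CdS88}. In the form stated they are contained in \cite[Theorem~9.1.1]{Ber07}, since $U_v$ with finitely many points removed is simply connected. Both lists are reproduced in \cite[Section~3]{Kay22}.

Next we recall two facts about models. Call a model as in the introduction \emph{simple} if any two components meet in at most one point. Extending the base field with ramification index $m$ and resolving the singularities subdivides each edge into $m$ edges, and for $m\ge3$ the result is simple. Also, any projective model of a curve is dominated, after a finite extension, by a semi-stable model \cite[Theorem~2.3]{Liu06}, and therefore by a simple one.

Subdivision does not change $\Ft$. Indeed, keep $F_v$ at the old vertices and take $F_{e^+}+\frac jm c(e)$ at the $j$-th new vertex along $e$. The differences along $e$ all equal $c(e)/m$, so they form a harmonic cochain, and~\eqref{eq:Ft} gives the same function as before. We therefore assume from now on that $\XX$ is simple.

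For a vertical divisor $Z=\sum z_uT_u$ with coefficients in $\Cp$, put
\begin{equation*}
  \lambda_Z(P)=\sum_u z_u\,\nu(t_u(P))\;,\qquad P\in X(\Kbar)\;,
\end{equation*}
where $t_u$ is a local equation for $T_u$ at $\red(P)$. This function is locally constant and is linear in $Z$.

\begin{definition}\label{def:harm}
  A \emph{harmonic integral} of $\omega$ on $\XX$ is a function $G$ whose restriction to each $U_v$ can be written as
  \begin{equation*}
    G=F_v+\lambda_{Z_v}\;,
  \end{equation*}
  with $F_v$ a Coleman integral of $\omega$ on $U_v$ and $Z_v$ a vertical divisor with $Z_v\cdot T_v=0$.
\end{definition}

This notion does not depend on the normalization of $\nu$. Harmonic integrals satisfy (I1), and they satisfy (I2) with all $Z_v=0$. Lemma~\ref{lem:harm} below shows that $\Ft$ is a harmonic integral, that harmonic integrals are unique up to a constant, and that they can be pulled back along morphisms of models.

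\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha=F-\Ft$.

\emph{Step 1: $\alpha$ takes finitely many values on $X(L)$, for each finite extension $L/K$.} Let $t$ be a local parameter at $P\in X(L)$. Write $\omega=\omega_0+dr+a\,dt/t$, with $r\in L[1/t]$, $a\in L$ and $\omega_0$ regular at $P$. Subtracting $r+a\log t$ from $F$ and from $\Ft$ gives a Vologodsky integral and a harmonic integral of $\omega_0$. Both are analytic near $P$ and they have the same differential, so $\alpha$ is constant on a punctured neighborhood of $P$. Thus $\alpha$ extends across the poles to a function on $X(\Kbar)$ that is locally constant on each $X(L)$. The claim follows because $X(L)$ is compact. We extend $\alpha$ additively to divisors.

\emph{Step 2: $\alpha$ vanishes on principal divisors.} Let $f\colon X\to\PP^1$ be a map of degree $d\ge1$ over $\Kbar$, and let $h\colon Y\to\PP^1$ be its Galois closure. There are exactly $d$ maps $\rho_1,\dots,\rho_d\colon Y\to X$ with $f\circ\rho_i=h$. The sum of their graphs is the divisor $Y\times_{\PP^1}X$ on $Y\times X$, so
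\begin{equation}\label{eq:fiber}
  f^*\bigl(h(Q)\bigr)=\sum_i\bigl(\rho_i(Q)\bigr)\qquad\text{for all } Q\in Y(\Kbar)\;.
\end{equation}
Over a finite extension of $K$, choose a simple model $\YY$ of $Y$ on which every $\rho_i$ extends to a morphism to $\XX$. To find one, close up the graph of $(\rho_1,\dots,\rho_d)$ in $\YY_0\times\XX^d$, where $\YY_0$ is any projective model of $Y$, and dominate the closure by a simple model.

The form $\eta=\sum_i\rho_i^*\omega$ is Galois invariant, so it comes from $\PP^1$. By partial fractions,
\begin{equation*}
  \eta=dr+\sum_j a_j\,\frac{d(h-b_j)}{h-b_j}\;,\qquad r\in\Kbar(h)\;,\quad a_j,b_j\in\Kbar\;.
\end{equation*}
By (I1) and (I2), the function $\Phi=r+\sum_j a_j\log(h-b_j)$ is both a Vologodsky integral of $\eta$ and a harmonic integral of $\eta$ on $\YY$. By (I3), $\sum_iF\circ\rho_i$ is also a Vologodsky integral of $\eta$. By Lemma~\ref{lem:harm}, $\sum_i\Ft\circ\rho_i$ is also a harmonic integral of $\eta$. Each of these two sums therefore differs from $\Phi$ by a constant, and so $\sum_i\alpha\circ\rho_i$ is constant outside a finite set. It is locally constant on every $Y(L)$, so it is constant everywhere. Evaluating at a zero and at a pole of $h$ and using~\eqref{eq:fiber}, we get $\alpha(\Div f)=0$.

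\emph{Step 3: $\alpha$ is constant.} Let $P,Q\in X(L)$ and let $g$ be the genus of $X$. By Riemann--Roch, for each integer $n$ the divisor $n(P)-n(Q)+g(Q)$ is linearly equivalent to an effective $L$-rational divisor $E_n$ of degree $g$. By Step~2,
\begin{equation*}
  n\bigl(\alpha(P)-\alpha(Q)\bigr)+g\,\alpha(Q)=\alpha(E_n)\;.
\end{equation*}
A $p$-adic field has only finitely many extensions of degree at most $g$, so the points of all the $E_n$ are defined over one finite extension of $L$. By Step~1, the right hand side takes only finitely many values as $n$ varies. Hence $\alpha(P)=\alpha(Q)$.
\end{proof}

\begin{lemma}\label{lem:harm}
  Let $\XX$ be a simple model of $X$ and let $\omega$ be a meromorphic form on $X$.
  \begin{enumerate}
  \item The harmonic integrals of $\omega$ on $\XX$ are exactly the functions $\Ft+\text{constant}$.
  \item Let $\YY$ be a simple model of a curve $Y$ over a finite extension of $K$, and let $\rho\colon\YY\to\XX$ be an $\OO_K$-morphism that is finite on generic fibers. If $G$ is a harmonic integral of $\omega$ on $\XX$, then $G\circ\rho$ is a harmonic integral of $\rho^*\omega$ on $\YY$.
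  \end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\lambda_T=1$ and $T\cdot T_v=0$. So, after moving a constant into $F_v$, we may assume that $T_v$ does not occur in $Z_v$. Components disjoint from $T_v$ affect neither $\lambda_{Z_v}|_{U_v}$ nor $Z_v\cdot T_v$. It thus suffices to consider divisors $Z_v=\sum_{e^+=v}s(e)\,T_{e^-}$, with arbitrary scalars $s(e)$. For these,
\begin{equation*}
  \lambda_{Z_v}=0\ \text{ on } U_v^0\;,\qquad
  \lambda_{Z_v}=s(e)\,\nu(x_e)\ \text{ on } e\;,\qquad
  Z_v\cdot T_v=\sum_{e^+=v}s(e)\;.
\end{equation*}
Let $c$ be the cochain~\eqref{eq:c} of the $F_v$. The functions $F_v+\lambda_{Z_v}$ attached to the two ends of $e$ agree on $e$ if and only if
\begin{equation*}
  s(e)\,\nu(x_e)=c(e)+s(-e)\bigl(1-\nu(x_e)\bigr)\;.
\end{equation*}
Since $\nu(x_e)$ takes every rational value between $0$ and $1$, this means that $s(e)=-s(-e)=c(e)$. So the functions glue exactly when $s=c$. In that case the conditions $Z_v\cdot T_v=0$ say that $c$ is harmonic, and the glued function is~\eqref{eq:Ft}.

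(2) Let $S_w$ be a component of the special fiber of $\YY$, with wide open $U_w$. Its image is irreducible, so it lies in some $T_v$, and then $\rho(U_w)\subset U_v$. Local equations pull back to local equations, so on $U_w$ we have
\begin{equation*}
  G\circ\rho=F_v\circ\rho+\lambda_{\rho^*Z_v}\;.
\end{equation*}
The first term is a Coleman integral of $\rho^*\omega$ by (I3). By the projection formula, $\rho^*Z_v\cdot S_w$ is a multiple of $Z_v\cdot T_v$, the multiple being zero if $S_w$ is contracted. Hence $\rho^*Z_v\cdot S_w=0$.
\end{proof}

\section{The case of a Tate elliptic curve}
\label{sec:tate}

Definition~\ref{def:harm} also lets one recognize a Vologodsky integral without solving for a harmonic cochain. Let $X=\mathbb{G}_m/q^{\Z}$ be a Tate curve with coordinate $z$, and assume that $n=\nu(q)\ge3$. Its minimal regular model is simple. The components $T_v$, indexed by $v$ modulo $n$, form a cycle, and $U_v$ is the isomorphic image of the annulus $v-1<\nu(z)<v+1$. On this annulus $\nu(z)=\lambda_{W_v}$, where
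\begin{equation*}
  W_v=(v-1)\,T_{v-1}+v\,T_v+(v+1)\,T_{v+1}\;,\qquad W_v\cdot T_v=(v-1)-2v+(v+1)=0\;.
\end{equation*}

Let $u\ne0$ be a meromorphic function on $\mathbb{G}_m$ with $u(qz)=\mu\,u(z)$ for some $\mu\in K^\times$. The form $\omega=du/u$ descends to $X$, and so does the function
\begin{equation*}
  G=\log u-\frac{\log\mu}{n}\,\nu(z)\;.
\end{equation*}
For Coleman integrals (I2) holds for rigid meromorphic functions as well, so $\log u$ is a Coleman integral of $\omega$ on each of the annuli above. Hence $G$ is a harmonic integral of $\omega$. By Lemma~\ref{lem:harm} and Theorem~\ref{thm:main} it is a Vologodsky integral.

Taking $u=z$ and $\mu=q$ shows that the integral of $dz/z$ is the branch of the logarithm that vanishes at $q$, as computed in \cite[Section~3]{BZ}. For an example with poles, let $\theta(z)=(1-z)\prod_{m\ge1}(1-q^mz)(1-q^m/z)$, so that $\theta(qz)=-z^{-1}\theta(z)$. For $a,b\in K^\times$ the function $u=\theta(z/a)/\theta(z/b)$ has $\mu=a/b$. The form $du/u$ has residue divisor $(a)-(b)$, and its Vologodsky integral is
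\begin{equation*}
  \log\frac{\theta(z/a)}{\theta(z/b)}-\frac{\log(a/b)}{n}\,\nu(z)\;.
\end{equation*}

\end{document}
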